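\documentclass[12pt,twoside]{amsart}
\usepackage{amssymb}
\usepackage{a4wide}
\usepackage[T1]{fontenc}
\usepackage{times}

\def\dbar{\bar\partial}
\def\R{{\mathbb R}}
\def\C{{\mathbb C}}
\def\Re{{\rm Re\,}}
\def\eps{\varepsilon}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\begin{document}

\begin{abstract}
We give a short proof of Berndtsson's comparison of Bergman kernels for
convex weights in $\C^n$. It does not use plurisubharmonic variation of
Bergman kernels. We solve one $\dbar$-equation on a bounded domain, by
H\"ormander's classical estimate, and all the constants come from a single
average over the circle.
\end{abstract}

\title[Bergman kernels for convex weights]
{Bergman kernels for convex weights and a direct proof of Berndtsson's
inequality.}
\author{Claude}
\date{Autonomous unpublished manuscript}

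\maketitle

\section{Introduction}

Let $\Phi$ be a convex function on $\C^n$, with values in
$(-\infty,+\infty]$, and let $V$ be the interior of the set
$\{\Phi<\infty\}$. The Bergman space with weight $e^{-\Phi}$ is
$$
A^2(e^{-\Phi})=\Big\{f\in H(V);\ \|f\|^2:=\int_V|f|^2e^{-\Phi}<\infty\Big\},
$$
and the value of its Bergman kernel at the origin is
$$
B_\Phi(0)=\sup_{\|f\|\leq 1}|f(0)|^2 .
$$
For this to have a meaning, all convex functions below are taken to be finite
near the origin. Integrals are with respect to Lebesgue measure, and
$z=x+iy$. A convex function $\psi$ on $\R^n$ is identified with the function
$\psi(x)$ on $\C^n$, for which $V$ is a tube. Our purpose is to give a simpler
proof of the following theorem, the main result of \cite{B22}.

\begin{thm}[Berndtsson]\label{main}
For two symmetric convex functions $\phi_1,\phi_2$ on $\R^n$, denote by $B$
and $B'$ the Bergman kernels of $A^2(e^{-\phi_1(x)-\phi_2(x)})$ and
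$A^2(e^{-\phi_1(x)-\phi_2(y)})$, respectively. Then
$$
B'(0)\leq C^nB(0)
$$
holds with $C=C_0$, where
$$
\log C_0=\frac1\pi\int_{-1}^1\frac{-\log s^2}{1+s^2}\,ds .
$$
When $\phi_1=\phi_2$ is homogeneous of order $2$ it holds with $C=2$, and when
$\phi_1=\phi_2$ is homogeneous of order $1$ it holds with
$C=C_0/2=1.604\ldots$
\end{thm}

The last constant is exactly the one proved in \cite{B22}, where it appears as
an integral and is reported as $1.604$. That figure is a truncation of
$1.60495\ldots$, not an upper bound (see section 3). Neither proof gives the
inequality for the rounded-down number itself.

Testing $B'(0)$ with a constant function gives a lower bound for the kernel of
the tube.

\begin{cor}
In each of the three cases,
$B(0)\geq C^{-n}\big(\int e^{-\phi_1}\int e^{-\phi_2}\big)^{-1}$.
\end{cor}

For the indicator of a convex body, a bound of this kind is the hard step in
Nazarov's proof \cite{Nazarov} of the Bourgain-Milman inequality \cite{BM};
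the remaining steps can be found in \cite{B22}. Kuperberg \cite{Kuperberg}
obtained a better constant in that inequality by another method, and a recent
preprint \cite{OpenAI} announces the sharp one, conjectured by Mahler. These
results concern volumes and are not used here.

The proof in \cite{B22} joins the two weights by a family depending on
$\zeta\in\C$, and rests on the theorem of \cite{B06} that the logarithm of the
Bergman kernel is then subharmonic in $\zeta$. That theorem is itself derived
from H\"ormander's estimates. One then determines the growth of the kernel as
$\zeta\to\infty$, subtracts a logarithmic pole, applies the Poisson formula in
a half plane, and computes the boundary integral in each case.

We keep Berndtsson's family, but after a M\"obius transformation of the
parameter and a rescaling of $z$ we write it as
$$
\Phi(z+\overline{wz}),\qquad |w|<1 .
$$
No pole and no point at infinity remain. We also make no study of how the
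Bergman kernel depends on $w$. Instead we extend a product of $N$ copies of a
test function from $w=0$, by cutting off in $w$ and solving one
$\dbar$-equation. Any estimate with a loss polynomial in $N$ is good enough
for this. The only mean value inequality needed is then the one for
$\log|h|$, with $h$ holomorphic in the disc.

The devices we use are known. The cut-off construction is standard, see
\cite[Section 4.4]{Hormander}. Passing to powers in order to remove a constant
was used in this subject by Berndtsson \cite{B98}, and by B\l ocki
\cite{Blocki} in connection with Nazarov's proof. Guan and Zhou \cite{GZ}
deduced the theorem of \cite{B06} from extension with the sharp constant.
Closest to our argument is the work of Deng, Wang, Zhang and Zhou \cite{DWZZ},
who deduced it from the Ohsawa-Takegoshi theorem on fibre products. What we add
is that for Theorem \ref{main} one can go straight from the basic
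$\dbar$-estimate to the conclusion, with neither of these theorems in between
and with no loss in the constants.

In section 2 we prove a comparison for arbitrary convex weights, with no
assumption of symmetry or product structure. In section 3 we read off the three
cases of Theorem \ref{main}.

\section{A comparison of Bergman kernels}

The one result we quote is H\"ormander's theorem
\cite[Theorem 4.4.2]{Hormander}, for bounded domains. {\it Let $\Omega$ be a
pseudoconvex open subset of the ball of radius $d$ about the origin in $\C^m$,
let $U$ be plurisubharmonic in $\Omega$, and let $\alpha$ be a $\dbar$-closed
$(0,1)$-form in $L^2(\Omega,e^{-U})$. Then $\dbar u=\alpha$ has a solution
with}
\begin{equation}\label{hor}
\int_\Omega|u|^2e^{-U}\leq(1+d^2)^2\int_\Omega|\alpha|^2e^{-U}.
\end{equation}

\begin{thm}\label{comp}
Let $\Phi$ be convex on $\C^n$ and $\psi$ convex on $\R^n$. Assume that $\rho$
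is a positive continuous function on $[0,\pi]$ such that
\begin{equation}\label{hyp}
\Phi(2e^{i\theta}x)\leq\psi(\rho(\theta)x),
\qquad x\in\R^n,\quad 0\leq\theta\leq\pi .
\end{equation}
Then
$$
B_\Phi(0)\leq C^nB_\psi(0),\qquad
\log C=\frac1\pi\int_0^\pi\log\rho(\theta)^2\,d\theta .
$$
\end{thm}

Put $L_wz=z+\overline{wz}$ and $a_\theta=e^{i\theta}/\rho(\theta)$. The family
$\Phi(L_wz)$ has two useful properties. First, every real affine function of
$L_wz$ is pluriharmonic in $(w,z)$, so every finite convex function of $L_wz$
is plurisubharmonic. Second, $L_0$ is the identity, while for
$w=e^{-2i\theta}$ and $q\in\C^n$ we have, by \eqref{hyp},
\begin{equation}\label{circle}
L_w(a_\theta q)=2a_\theta\Re q,\qquad \Phi(2a_\theta\Re q)\leq\psi(\Re q).
\end{equation}

\begin{proof}
Let $V$ and $T$ be the interiors of the subsets of $\C^n$ where $\Phi(z)$ and
$\psi(\Re z)$ are finite. Fix $f\in A^2(e^{-\Phi})$ with $\|f\|\leq1$ and
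$f(0)\neq0$, and numbers $M>B_\psi(0)$ and $\eps>0$. It suffices to show that
$|f(0)|^2\leq e^{2\eps}MC^n$.

\medskip
{\it Restriction to bounded sets.} There is an open set $Q\Subset T$,
containing the origin, such that
\begin{equation}\label{Q}
|g(0)|^2\leq M\int_Q|g|^2e^{-\psi},\qquad g\in H(Q).
\end{equation}
If not, we could exhaust $T$ by sets $Q_k$ and find $g_k\in H(Q_k)$ with
$g_k(0)=1$ and $\int_{Q_k}|g_k|^2e^{-\psi}<1/M$. By Montel's theorem and
Fatou's lemma, a limit of the $g_k$ would give $B_\psi(0)\geq M$.

The points $2a_\theta\Re q$, with $q\in\overline Q$ and $0\leq\theta\leq\pi$,
form a compact set $E$. It lies in $V$, since $\Phi$ is finite near $0$ and,
by \eqref{circle}, also at $2ta_\theta\Re q$ for some $t>1$. Choose a convex
open set $D$ with $E\subset D\Subset V$, and $R$ larger than all the numbers
$|a_\theta q|$. Let
$$
D_w=\{z\in\C^n;\ |z|<R,\ L_wz\in D\}.
$$
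For $|z|<R$ we have $|L_wz-L_{w'}z|\leq R|w-w'|$, and $\Phi$ is uniformly
continuous near $\overline D$. Hence, if $\delta\in(0,1/2)$ is small enough,
the following two statements hold.

If $|w|\leq\delta$, then $D_w\subset V$ and $\Phi(L_wz)\geq\Phi(z)-\eps$ on
$D_w$. Therefore
\begin{equation}\label{centre}
\int_{D_w}|f|^2e^{-\Phi\circ L_w}\leq e^\eps .
\end{equation}

If $w=re^{-2i\theta}$ lies in the annulus $S=\{1-\delta<|w|<1\}$, then by
\eqref{circle} we have $a_\theta Q\subset D_w$ and
$\Phi(L_w(a_\theta q))\leq\psi(\Re q)+\eps$ on $Q$. Applying \eqref{Q} to
$g(a_\theta q)$ and changing variables, we get
\begin{equation}\label{rim}
|g(0)|^2\leq e^\eps M\rho(\theta)^{2n}\int_{D_w}|g|^2e^{-\Phi\circ L_w},
\qquad g\in H(D_w).
\end{equation}

\medskip
{\it The $\dbar$-equation.} For $N\geq1$ put
$$
\Omega=\{(w,z^1,\dots,z^N);\ |w|<1,\ z^k\in D_w\},\qquad
U=\sum_{k=1}^N\Phi(L_wz^k).
$$
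The function $U$ is plurisubharmonic. The set $\Omega$ is pseudoconvex, since
it is defined by the plurisubharmonic inequalities $|w|<1$, $|z^k|<R$ and
$p(L_wz^k)<1$, where $p$ is the Minkowski functional of $D$. It lies in the
ball of radius $d=(1+NR^2)^{1/2}$.

Let $\chi(w)$ be a smooth function, supported in $|w|<\delta$ and equal to $1$
near $0$, and let $f_N=f(z^1)\cdots f(z^N)$. Then
$\alpha=w^{-1}f_N\,\dbar\chi$ is a smooth $\dbar$-closed form on $\Omega$. By
\eqref{centre}, the squared norms of $\chi f_N$ and $\alpha$ in
$L^2(\Omega,e^{-U})$ are at most $e^{N\eps}$ times a constant independent of
$N$. Take $u$ as in \eqref{hor} and put
$$
F=\chi f_N-wu .
$$
Then $F$ is holomorphic in $\Omega$. Near $w=0$ so is $u$, and therefore
\begin{equation}\label{ext}
F(0,0)=f(0)^N,\qquad \int_\Omega|F|^2e^{-U}\leq AN^2e^{N\eps},
\end{equation}
where $A$ does not depend on $N$.

\medskip
{\it The mean value.} Let $I(w)$ be the integral of $|F|^2e^{-U}$ over the
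fibre $(D_w)^N$. Using \eqref{rim} once in each of the variables $z^k$, we find
$$
|F(w,0)|^2\leq\big(e^\eps M\rho(\theta)^{2n}\big)^NI(w),\qquad
w=re^{-2i\theta}\in S .
$$
Take logarithms and average over $S$. Since $F(w,0)$ is holomorphic in the
unit disc, the average on the left is at least $\log|F(0,0)|^2$. By Jensen's
inequality, the average of $\log I$ is at most the logarithm of the average of
$I$. Thus \eqref{ext} gives
$$
N\log|f(0)|^2\leq N\log\big(e^\eps MC^n\big)+\log\frac{AN^2e^{N\eps}}{|S|}.
$$
Dividing by $N$ and letting $N\to\infty$, we obtain
$|f(0)|^2\leq e^{2\eps}MC^n$.
\end{proof}

\begin{remark}
A reader who is willing to quote \cite{B06}, as is done in \cite{B22}, needs
only \eqref{circle}. The function $b(w)=\log B_{\Phi\circ L_w}(0)$ is then
known to be subharmonic in $\C$, and \eqref{circle} gives
$b(e^{-2i\theta})\leq n\log\rho(\theta)^2+\log B_\psi(0)$. Theorem \ref{comp}
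is the mean value inequality for $b$ on the unit circle.
\end{remark}

\section{Symmetric weights and numerical values}

We now prove Theorem \ref{main}. Take $\Phi(x+iy)=\phi_1(x)+\phi_2(y)$ and
$\psi=\phi_1+\phi_2$, so that $B_\Phi=B'$ and $B_\psi=B$. Condition
\eqref{hyp} becomes
\begin{equation}\label{cond}
\phi_1(2x\cos\theta)+\phi_2(2x\sin\theta)\leq\phi_1(\rho x)+\phi_2(\rho x).
\end{equation}

A symmetric convex function satisfies $\phi(sx)\leq\phi(tx)$ when $|s|\leq t$.
Hence \eqref{cond} always holds for
$$
\rho=\rho_0(\theta):=2\max(|\cos\theta|,|\sin\theta|).
$$
We may subtract $\log(4\sin^2\theta)$ from $\log\rho_0^2$, since its integral
over a period is zero. With $s=\tan\theta$ this gives
$$
\frac1\pi\int_0^\pi\log\rho_0^2\,d\theta
=\frac1\pi\int_{-\pi/4}^{\pi/4}\log\cot^2\theta\,d\theta
=\frac1\pi\int_{-1}^1\frac{-\log s^2}{1+s^2}\,ds=\log C_0 .
$$

If $\phi_1=\phi_2$ is homogeneous of order $2$, there is equality in
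\eqref{cond} for $\rho=\sqrt2$, so $C=2$. If it is homogeneous of order $1$,
there is equality for
$$
\rho=|\cos\theta|+|\sin\theta|=\rho_0(\theta+\pi/4)/\sqrt2 ,
$$
so $C=C_0/2$. This proves Theorem \ref{main}. \qed

\medskip
Finally we compare with the numerical value in \cite{B22}. The substitution
$s=\tan\theta$ shows that
$$
\log\frac{C_0}2=\frac4\pi\int_0^{\pi/2}\log(\cos\theta+\sin\theta)\,d\theta
=\frac4\pi\int_0^\infty\frac{\log(1+s)}{1+s^2}\,ds-2\log2 ,
$$
and the right hand side is the expression obtained there for weights of order
$1$. Expanding $(1+s^2)^{-1}$ in the integral that defines $C_0$, we get
$\log C_0=4G/\pi$, where $G=\sum_{k\geq0}(-1)^k(2k+1)^{-2}=0.915965\ldots$ is
Catalan's constant. Thus $C_0=3.20991\ldots$ and $C_0/2=1.60495\ldots$

\end{document}
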